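# Many-body localisation requires Fock-space correlations of extensive range

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disordered spin system can be viewed as a particle hopping on Fock space through a landscape of correlated site energies. Mean-field theory ties many-body localisation to maximal correlation of these energies at finite Hamming distance. We prove that exponential localisation needs correlations on a much larger scale. If they decay over any sub-extensive distance, a basis state of $N$ spins reaches its antipode with probability $e^{-o(N)}$, at every disorder strength and every non-zero transverse field. The propagator then cannot decay exponentially across Fock space throughout any range of energy densities about the middle of the spectrum. For correlation lengths up to $N^{1/4-\epsilon}$ we exclude exponential decay at the band centre itself. The threshold of extensive range is sharp. The results apply to the quantum random energy model, to its exponentially correlated version, and to a class of maximally correlated models for which mean-field theory predicts a localised phase. They do not establish ergodicity.

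## I. Introduction

On Fock space, many-body localisation (MBL) becomes a one-body problem on a graph of extensive connectivity. What distinguishes it from Anderson localisation on such a graph is that the site energies are correlated [1,2]. It is therefore natural to ask which correlations permit a localised phase.

Roy and Logan [1] addressed this with a self-consistent theory of the local self-energy, truncated at second order. Their criterion involves the normalised covariance $\rho_r$ of two site energies at Hamming distance $r$. A localised phase appears at strong disorder if $\rho_r\to1$ for every finite $r$, and is absent otherwise. The uncorrelated quantum random energy model (QREM) had earlier been argued to be delocalised at its band centre [3].

Other studies indicate that finite distances do not tell the whole story. Ghosh *et al.* [4] found numerically that the profile of the covariance matters. Scoquart, Gornyi and Mirlin [5] argued that models with the same $\rho_r$ can have critical disorders that scale differently with $N$. Their conclusions rest on physical arguments and exact diagonalisation. Rigorous work on the QREM and $p$-spin glasses has determined free energies and low-energy eigenstates [6]. We know of no proof excluding localisation in the middle of the spectrum for the correlated landscapes of Ref. [1].

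Here we obtain such a criterion for the full Hamiltonian, with no mean-field approximation. Our main result is that *exponential localisation requires the site energies to remain correlated over Hamming distances proportional to $N$*.

Section II gives an overview and Sec. III defines the landscapes. The criterion is derived in Sec. IV and applied to microscopic models in Sec. V. Section VI concludes.

## II. Overview

We diagnose localisation through the transmission from a basis state to the equator of Fock space, where half the spins are flipped. In an MBL phase this is exponentially small in $N$. The diagnostic follows Refs. [7], except that we retain a small regulator.

For a covariance that decays over a Hamming distance $\xi$, the results are as follows.

| Range | Mean-field theory [1], strong disorder | Exponential localisation, this work |
|---|---|---|
| $\xi$ finite | delocalised | excluded at the band centre |
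| $1\ll\xi\le N^{1/4-\epsilon}$ | localised | excluded at the band centre |
| $1\ll\xi\ll N$ | localised | excluded over any range of energy densities about the centre |
| $\xi\propto N$ | localised | occurs in examples |

The physical picture is simple. Without disorder, the transverse field carries a basis state to its antipode in a fixed time. A landscape that decorrelates over $o(N)$ flips averages out during this passage. It costs a factor $e^{-o(N)}$, however large its amplitude.

We prove this in two ways. The first continues the amplitude to complex time and covers every sub-extensive range (Sec. IV B). The second constructs long-lived, weakly polarised states and is much more precise for short ranges (Sec. IV C). Subharmonicity converts both results into statements at fixed energy (Sec. IV A).

Exponential weights go back to Combes and Thomas [8], and subharmonic lower bounds are familiar from the theory of Lyapunov exponents [9]. That transversely polarised states are insensitive to a rough landscape is known from the paramagnetic phase of the QREM [3,6]. The new step is to turn this insensitivity into a lower bound on propagation at infinite temperature.

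## III. Characteristics of the Fock-space landscape

We consider
$$
H=V+H_1,\qquad V=\sum_{S\ne\emptyset}J_S\,\sigma^z_S,\qquad H_1=\Gamma\sum_{\ell=1}^N\sigma^x_\ell . \tag{1}
$$
Here $S$ runs over sets of spins and $\sigma^z_S=\prod_{\ell\in S}\sigma^z_\ell$. The $J_S$ are independent centred Gaussians of variance $v_S$, and $\langle\cdot\rangle$ denotes the average over them.

Up to a constant term, which only shifts the spectrum, this includes every centred Gaussian landscape whose covariance depends only on which spins differ between two sites. Indeed, such a covariance is diagonal in the basis $\sigma^z_S$.

We assume that each spin carries a bounded share of the variance,
$$
\sum_{S\ni\ell}\frac{v_S}{|S|}\le W^2\quad\text{for all }\ell . \tag{2}
$$
Let $C(r)$ be the covariance averaged over pairs of sites at distance $r$, and $\rho_r=C(r)/C(0)$. Summing Eq. (2) over $\ell$ gives $C(0)=\sum_Sv_S\le NW^2$. When all spins are equivalent, Eq. (2) is just this bound.

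The weights $\nu_S=v_S/C(0)$ form a probability distribution. The central quantity is
$$
\chi=\sum_S\frac{\nu_S}{|S|}. \tag{3}
$$
To interpret it, flip each spin independently with probability $q$. This gives
$$
\sum_r\binom Nr q^r(1-q)^{N-r}\rho_r=\sum_S\nu_S(1-2q)^{|S|}. \tag{4}
$$
For any fixed $0<q<1/2$, the right side tends to zero exactly when $\chi\to0$. Thus $\chi\to0$ means that correlations vanish at extensive distances, and $N\chi$ plays the role of a correlation length.

Flipping a set of spins commutes with $H_1$ and only changes the signs of some $J_S$. All basis states are therefore statistically equivalent. We fix one, $|I\rangle$, and denote its antipode by $|\bar I\rangle$. From now on $\Gamma=1$, and $W$ is arbitrary but independent of $N$.

## IV. Non-local propagators and localisation criterion

### A. Transmission to the equator

Let $P_0$ project onto sites at distance $\lfloor N/2\rfloor$ from $I$, and $P$ onto all sites further away. With $G(z)=(z-H)^{-1}$, define
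$$
\Lambda(\omega)=-\ln\left[\eta^2\,\|P_0G(\omega+i\eta)|I\rangle\|^2\right]\ \ge 0. \tag{5}
$$
The regulator $\eta\le1$ may be fixed or any inverse power of $N$. *Exponential localisation* at energy $\omega$ means $\Lambda(\omega)\ge\kappa N$, with $\kappa>0$ independent of $N$.

Transmission at a single time controls $\Lambda$ at most energies.

**Lemma 1.** *Let $N$ be large, $\ln N\le A\le N/12$ and $\eta\ge e^{-A}$. Outside an event of probability at most $e^{-A}$, if $\|Pe^{-iHt}|I\rangle\|\ge e^{-A}$ for some $0<t\le\pi/2$, then*
$$
\int_{-L}^{L}\Lambda(\omega)\,d\omega\le C_0\,(L^2+AN)\quad\text{for all }L>0. \tag{6}
$$
*The constant $C_0$ depends only on $W$.*

*Proof.* Put $n=\lceil5A\rceil$. The equivalence of basis states and Minkowski's inequality for the trace give
$$
\langle\|H^n|I\rangle\|^2\rangle=\langle2^{-N}\mathrm{Tr}\,H^{2n}\rangle\le\left[(1+W)\sqrt{2nN}\right]^{2n}.
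$$
Set $L_0=e^2(1+W)\sqrt{2nN}$. By Markov's inequality, $\|H^n|I\rangle\|\le(L_0/e)^n$ except with probability $e^{-2n}$.

Since $PH^j|I\rangle=0$ for $j<n$, we have $PG|I\rangle=P(H/z)^nG|I\rangle$. Hence
$$
\|PG(z)|I\rangle\|\le\frac1{\mathrm{Im}\,z}\left(\frac{L_0}{e|z|}\right)^n .
$$
Now use
$$
Pe^{-iHt}|I\rangle=\frac i{2\pi}\int_{\mathrm{Im}\,z=A}e^{-izt}\,PG(z)|I\rangle\,dz ,
$$
in which $|e^{-izt}|\le e^{2A}$. The region $|\mathrm{Re}\,z|>L_0$ contributes at most $L_0e^{-3A}\le e^{-A}/2$. So there is a point $z_0=\omega_0+iA$, with $|\omega_0|\le L_0$, at which $\|PG(z_0)|I\rangle\|\ge e^{-5A}$.

The function $U(z)=\ln(\eta\|PG(z)|I\rangle\|)$ is subharmonic and non-positive for $\mathrm{Im}\,z\ge\eta$. It is therefore bounded above by its Poisson integral [10]:
$$
-6A\le U(z_0)\le\frac1\pi\int\frac{(A-\eta)\,U(\omega+i\eta)}{(\omega-\omega_0)^2+(A-\eta)^2}\,d\omega .
$$
On $[-L,L]$ the kernel is at least a constant times $A/(L^2+AN)$. This gives Eq. (6) with $|U|$ in place of $\Lambda$.

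Finally, $(z-PHP)PG|I\rangle=PH_1P_0G|I\rangle$ implies $\eta\|PG|I\rangle\|\le N\|P_0G|I\rangle\|$. Thus $\Lambda\le2|U|+4A$, which completes the proof. ∎

### B. Correlations of sub-extensive range

**Theorem 1.** *For every $W$ and $\delta>0$ there are $\chi_0,c_0>0$ such that, whenever $\chi\le\chi_0$,*
$$
\max_{0\le t\le\pi/2}|\langle\bar I|e^{-iHt}|I\rangle|\ge e^{-\delta N} \tag{7}
$$
*with probability at least $1-2e^{-c_0N}$.*

Write $F(T)=\langle\bar I|e^{-iHT}|I\rangle$. Only the $N!$ direct paths contribute at order $T^N$, and nothing contributes at lower order. Therefore
$$
R(T)=\frac{F(T)}{(-i\sin T)^N}
$$
is analytic for $|\mathrm{Re}\,T|<\pi$, and $R(0)=1$ in every realisation. We shall show that $|R|$ cannot be large near the real axis. Analyticity then prevents it from being uniformly small.

#### 1. A contour in complex time

Choose $T_0<\pi/2$ with $\sin T_0>e^{-\delta/2}$. Consider the rectangle $|\mathrm{Re}\,T|\le T_0$, $|\mathrm{Im}\,T|\le h$, with $h$ small. For $T\ne0$ in it and $-1<u<1$, set
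$$
b=\sin T,\qquad c_1=\cos T,\qquad c=\sqrt{1-u^2b^2},
$$
$$
t(u)=\tfrac12\left[T+\arcsin(ub)\right],\qquad w(u)=\frac{c+c_1}{b\sqrt{1-u^2}} .
$$
The path $t(u)$ runs from $0$ to $T$. Using $c^2-c_1^2=b^2(1-u^2)$, one finds
$$
t'=\frac b{2c},\qquad t'w^{\pm1}=\frac{c\pm c_1}{2c\sqrt{1-u^2}},\qquad\frac{w'}w=\frac{u\,c_1}{c\,(1-u^2)} . \tag{8}
$$

Let $\zeta_\ell=\pm\sigma^z_\ell$, with the sign chosen so that $\zeta_\ell|I\rangle=|I\rangle$. The distance from $I$ is $\hat r=\frac12\sum_\ell(1-\zeta_\ell)$. Write $\sigma^x_\ell=a_\ell^\dagger+a_\ell$, where $a_\ell^\dagger$ raises $\hat r$, and put $y_\ell=-i(a_\ell^\dagger-a_\ell)$. Define
$$
n_\ell=-u\zeta_\ell+\sqrt{1-u^2}\,y_\ell,\qquad D_\ell=\frac{1-n_\ell}{1-u^2},\qquad D=\sum_\ell D_\ell .
$$
Each $D_\ell$ is Hermitian, with eigenvalues $0$ and $2/(1-u^2)$.

By Eq. (8), the weighted state $\psi(u)=w^{\hat r}e^{-iHt(u)}|I\rangle$ obeys
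$$
\psi'=\left[\frac{c_1}{2c}\left(\frac N{1-u}-D\right)-\frac{iH_1}{2\sqrt{1-u^2}}-\frac{ib}{2c}\,V\right]\psi . \tag{9}
$$
As $u\to-1$ we have $wt\to0$, so $\psi\to|I\rangle$. The term containing $H_1$ is anti-Hermitian and does not change the norm.

#### 2. Upper bound

For real $T$, the ratio $b/c$ is real and $\cos T_0\le c_1/c\le1$. Both ratios are analytic in $T$, uniformly in $u$. Hence for small $h$, throughout the rectangle,
$$
0<\mathrm{Re}\frac{c_1}c\le2,\qquad\left|\mathrm{Im}\frac bc\right|\le\lambda\,\mathrm{Re}\frac{c_1}c,\qquad\lambda=C_1h ,
$$
where $C_1$ depends only on $T_0$.

Let $M(u)$ be the largest eigenvalue of $\mu V-D$, maximised over $|\mu|\le\lambda$. It is non-negative, and by convexity the maximum is attained at $\mu=\pm\lambda$. Equation (9) gives
$$
\frac d{du}\ln\|\psi\|\le N\,\mathrm{Re}\frac{c_1}{2c(1-u)}+M(u). \tag{10}
$$
The first term can be integrated exactly, since
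$$
\frac{c_1}{2c(1-u)}=\frac12\frac d{du}\ln\frac{(c+c_1)(c+c_1u)}{1-u^2}.
$$
The argument of the logarithm tends to $1$ as $u\to-1$, because $(c+c_1u)(c-c_1u)=1-u^2$. As $u\to1$ it is asymptotic to $b^2w^2$.

Integrating Eq. (10) and using $\|\psi(u)\|\ge|w|^N|F(t(u))|$, we obtain
$$
|R(T)|\le e^{\Xi},\qquad\Xi=\int_{-1}^1M(u)\,du , \tag{11}
$$
on the whole rectangle.

Disorder enters only through $\Xi$. Appendix A proves that if $\beta=(10\lambda W)^{-2}\ge1$, then
$$
\Xi\le N\left(6e^{-\beta}+4\chi\right) \tag{12}
$$
with probability at least $1-2\exp(-Ne^{-\beta})$.

#### 3. Lower bound

Remove the real segment $\mathcal I=[T_0-2h,\,T_0-h]$ from the rectangle, and let $\varpi$ be its harmonic measure seen from $T=0$. Seen from $T_0-3h$, that measure exceeds an absolute constant, by scaling. Harnack's inequality along a chain of $O(1/h)$ discs then gives $\varpi\ge e^{-C_2/h}$.

The two-constants theorem [10], applied to $\ln|R|$, reads
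$$
0=\ln|R(0)|\le\varpi\max_{\mathcal I}\ln|R|+(1-\varpi)\,\Xi .
$$
Together with Eq. (12), this yields
$$
\frac1N\max_{\mathcal I}\ln|F|\ge\ln\sin(T_0-2h)-e^{C_2/h}\left(6e^{-\beta}+4\chi\right).
$$
The essential point is that $\beta\propto h^{-2}$ outgrows $C_2/h$, whatever the value of $W$. Choose $h$ so that $\beta\ge1$, $\sin(T_0-2h)\ge e^{-\delta/2}$ and $6e^{C_2/h-\beta}\le\delta/4$. Then $\chi_0=\delta e^{-C_2/h}/16$ and $c_0=e^{-\beta}$ give Eq. (7). ∎

### C. Correlations of short range

Resolving the band centre requires $A\ll\sqrt N$ in Lemma 1. We obtain this when the sets $S$ are large and well dispersed. Below, $\triangle$ denotes the symmetric difference.

**Theorem 2.** *Fix $\epsilon>0$. Suppose that $N^{1/2+\epsilon}\le p\le N$ and*
$$
\nu\{S:\ |S\triangle S'|<p\}\le N^{-3}\quad\text{for every set }S'. \tag{13}
$$
*Then, with probability tending to one,*
$$
\|Pe^{-i\pi H/2}|I\rangle\|\ge\exp\left[-N^\epsilon(N/p)^2\right]. \tag{14}
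$$

We first show that a slightly tilted product state precesses almost freely, and then return to basis states. Set
$$
\gamma=\epsilon/3,\qquad\Delta=N^{1/2+\gamma},\qquad m=\Delta/p\to0,\qquad v=\sqrt{C(0)} .
$$

#### 1. Dressed eigenstates of the transverse field

Label the $\sigma^x$ basis by $k\in\{\pm1\}^N$, with energies $\varepsilon_k=\sum_\ell k_\ell$. The operator $\sigma^z_S$ maps $|k\rangle$ to $|k^S\rangle$, in which the signs in $S$ are reversed. Put $g_S=J_S/\sqrt{v_S}$, keeping only sets with $v_S>0$.

For a finite sequence $f$ of symmetric functions $f_n(S_1,\dots,S_n)$, define the random vector
$$
\Psi_k(f)=\sum_n\frac1{\sqrt{n!}}\sum_{S_1,\dots,S_n}f_n\sqrt{\nu_{S_1}\cdots\nu_{S_n}}\;{:}g_{S_1}\cdots g_{S_n}{:}\;|k^{Y}\rangle ,
$$
where $Y=S_1\triangle\cdots\triangle S_n$ and the colons denote Wick ordering [11].

We use the norm $\langle\|\cdot\|^2\rangle^{1/2}$. In it, $\Psi_k$ is an isometry from $\bigoplus_nL^2_{\rm sym}(\nu^{\otimes n})$. Different $k$ give orthogonal vectors, since Wick orthogonality forces equal $Y$.

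Wick's rule gives $H\Psi_k(f)=\Psi_k\big((\varepsilon_k-\Omega_k^0+\Phi)f\big)$, with
$$
\Omega^0_k=2\sum_{\ell\in Y}k_\ell,\qquad
(\Phi f)_n=v\sqrt{n+1}\sum_S\nu_Sf_{n+1}(\cdot,S)+\frac v{\sqrt n}\sum_{j=1}^nf_{n-1}(\widehat{S_j}).
$$
The hat marks an omitted argument, and the last term is absent for $n=0$.

Truncate at level $n_*=\lceil1/\gamma\rceil$. Replace $\Omega_k^0$ by $\Omega_k=\max(\Omega_k^0,\Delta)$ on levels $n\ge1$, and keep $\Omega_k=0$ on level zero. Let $\Sigma_k$ be the largest eigenvalue of the truncated operator $-\Omega_k+\Phi$. Since $\|\Phi\|=O(\sqrt N)\ll\Delta$, the min–max principle places all other eigenvalues below $-\Delta/2$.

The top eigenvector $f^k$ satisfies
$$
f^k_0=1,\qquad\sup|f^k_n|\le x^n,\qquad x=8\sqrt{n_*+1}\,v/\Delta=O(N^{-\gamma}). \tag{15}
$$
To see this, consider the compact convex set of real $f$ obeying these conditions. On it,
$$
|(\Phi f)_0|\le vx\le\Delta/4,\qquad|(\Phi f)_n|\le2v\sqrt{n_*+1}\,x^{n-1}.
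$$
The map $f_n\mapsto(\Phi f)_n/[\Omega_k+(\Phi f)_0]$, for $n\ge1$, therefore preserves the set. Brouwer's theorem supplies a fixed point. This is an eigenvector with eigenvalue $(\Phi f)_0\ge-\Delta/4$, so it is the top one.

Changing one entry of $k$ changes $\Omega_k$ by at most $4$, and not at all on level zero. Using each eigenvector as a trial state for the other operator gives
$$
|\Sigma_k-\Sigma_{k^{\{\ell\}}}|\le8x^2 . \tag{16}
$$

#### 2. Precession of a tilted state

Take a basis state $I_0$ with spins $s_\ell$, and define
$$
\phi=\bigotimes_\ell\left(\cos\vartheta\,|s_\ell\rangle+\sin\vartheta\,|{-s_\ell}\rangle\right),\qquad\sin2\vartheta=m,\quad0<\vartheta<\pi/4 .
$$
Under the weights $|\langle k|\phi\rangle|^2$, the $k_\ell$ are independent with mean $m$.

The residual $(H-\varepsilon_k-\Sigma_k)\Psi_k(f^k)$ has two parts. The part at level $n_*+1$ has norm at most $v\sqrt{n_*+1}\,x^{n_*}=O(N^{-1/2})$. The other part is $(\Omega_k-\Omega_k^0)f^k$. It is bounded pointwise by $3N$ and vanishes unless $n\ge1$ and $\Omega_k^0<\Delta$.

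By Eq. (13), $|Y|\ge p$ except with $\nu^{\otimes n}$-probability $N^{-3}$. For such $Y$, Hoeffding's inequality bounds the probability over $k$ that $\Omega_k^0<\Delta=mp$ by
$$
e^{-m^2p/8}\le e^{-N^{2\gamma}/8}.
$$
The squared norm of the residual, averaged over $k$, is thus $O(1/N)$.

Apply Duhamel's formula to $\sum_k\langle k|\phi\rangle e^{-i(\varepsilon_k+\Sigma_k)t}\Psi_k(f^k)$. Orthogonality in $k$ and Eq. (15) give
$$
\left\langle\|e^{-iHt}\phi-e^{-i\hat\Sigma t}e^{-iH_1t}\phi\|^2\right\rangle\to0\qquad(t\le\pi/2), \tag{17}
$$
where $\hat\Sigma=\sum_k\Sigma_k|k\rangle\langle k|$.

At $t=\pi/2$, the factor $e^{-iH_1t}$ flips every spin. The factor $e^{-i\hat\Sigma t}$ changes each magnetisation by only $O(x^2)$, since Eq. (16) gives $\|[\sigma^z_\ell,e^{-i\hat\Sigma t}]\|\le8x^2t$. The mean distance of $e^{-iHt}\phi$ from $I_0$ is therefore $N-o(N)$.

Let $Q$ project onto distances greater than $3N/4$ from $I_0$. Markov's inequality now shows that
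$$
\phi'=e^{iHt}Qe^{-iHt}\phi\quad\text{satisfies}\quad\langle\|\phi'-\phi\|^2\rangle\to0 .
$$

#### 3. Return to a basis state

Draw a basis state $I$ with probability $\phi_I^2$, independently of the disorder. The probability that $|\phi'_I|<\phi_I/2$ is at most $4\langle\|\phi'-\phi\|^2\rangle$, which tends to zero.

The distance from $I_0$ to $I$ is binomial, with mean asymptotic to $Nm^2/4\to\infty$. With probability tending to one it is at most $Nm^2$. In that case $\phi_I\ge e^{-Nm^2\ln N}$, and $Q\le P$ for the projector $P$ centred on $I$. Consequently
$$
\|Pe^{-iHt}|I\rangle\|\ge\|Qe^{-iHt}|I\rangle\|\ge|\phi'_I|\ge\tfrac12e^{-Nm^2\ln N}.
$$
Since $Nm^2=N^{2\gamma}(N/p)^2$, this implies Eq. (14) for the randomly drawn $I$. All basis states are statistically equivalent, so it holds for any fixed $I$. ∎

### D. Localisation criterion for correlations

We now combine each theorem with Lemma 1. Both conclusions hold with probability tending to one, for every $W$.

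**(a) Sub-extensive range.** Let $\chi\to0$, and fix a small $\epsilon>0$. Taking $A=\epsilon^2N$ gives
$$
\frac1{2\epsilon N}\int_{|\omega|\le\epsilon N}\frac{\Lambda(\omega)}N\,d\omega\le C_0\,\epsilon . \tag{18}
$$
The fraction of this window with $\Lambda\ge\kappa N$ is at most $C_0\epsilon/\kappa$. Since $\epsilon$ is arbitrary, no decay rate $\kappa>0$ can hold at typical energies throughout a range of energy densities about zero.

**(b) Short range.** Under the hypotheses of Theorem 2, for any fixed $B>0$,
$$
\frac1{2B\sqrt N}\int_{|\omega|\le B\sqrt N}\Lambda(\omega)\,d\omega=O\!\left(N^{1/2+\epsilon}(N/p)^2\right). \tag{19}
$$
This is $o(N)$ when $p\ge N^{3/4+\epsilon}$. The window now has the width of the density of states, so the result concerns the band centre in the sense of Ref. [1].

Statement (a) applies along any subsequence of system sizes, and gives the criterion: *a phase that is exponentially localised around the middle of the spectrum requires $\liminf\chi>0$.* By Eq. (4), correlations must survive at extensive Hamming distance.

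## V. Microscopic models

### A. REM with exponentially decaying correlations

The ExpREM of Ref. [1] has $C(r)=NW^2e^{-r/\xi}$. Its distribution $\nu$ includes each spin independently with probability $\theta=(1-e^{-1/\xi})/2$. The empty set has negligible weight for $\xi=o(N)$, and the QREM is the limit $\xi\to0$.

We have $\chi=O(1/\theta N)$, so statement (a) holds for every $\xi=o(N)$.

For any $S'$, the size $|S\triangle S'|$ is a sum of independent indicators with means at least $\theta$. It falls below $\theta N/2$ with probability at most $e^{-\theta N/8}$. Equation (13) thus holds with $p=\theta N/2$, and Eq. (19) gives a mean exponent
$$
\Lambda=O\!\left((1+\xi)^2N^{1/2+\epsilon}\right)
$$
at the band centre, for $\xi\le N^{1/4-\epsilon}$.

For fixed $\xi$, this proves the absence of exponential localisation that Ref. [1] inferred from mean-field theory and numerics.

For $1\ll\xi\le N^{1/4-\epsilon}$ the two approaches disagree. Here $\rho_r\to1$ at every finite $r$, so mean-field theory predicts a localised band centre above a finite $W/\Gamma$. In fact there is no exponential localisation there at any $W/\Gamma$.

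### B. $p$-spin models

These have $C(r)=NW^2(1-2r/N)^p$ [1]. Equation (4) shows that $\chi\to0$ whenever $p\to\infty$, however slowly. Statement (a) therefore applies, although the models are maximally correlated for all $p=o(N)$.

The set $S$ consists of the indices that occur an odd number of times in $p$ uniform draws. A Poisson number of draws with mean $p$ gives the ExpREM with $\xi=N/2p$. Conditioning on exactly $p$ draws multiplies probabilities by at most $O(\sqrt p)$. The band-centre result (b) thus holds for $N^{3/4+\epsilon}\le p\le N$.

### C. Chains and independent blocks

Theorem 1 does not need many random couplings. The periodic chain $V=\sum_\ell J_\ell\,\sigma^z_\ell\cdots\sigma^z_{\ell+p-1}$ has only $N$ of them, and $\chi=1/p$. It is covered whenever $p\to\infty$. The nearest-neighbour Ising chain in random fields has $\chi\ge1/2$, and satisfies the necessary condition.

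Finally, we show that the threshold is sharp. Divide the spins into uncoupled blocks of fixed size $p$. Give every non-empty subset of a block the same variance, with total $pW^2$ per block. Then $0<\chi\le4/p$, which is arbitrarily small for large $p$.

Let $\mathcal L_j$ be the supremum over time of the probability that block $j$ has left its initial configuration. The block energies are almost surely distinct. Non-degenerate perturbation theory and dominated convergence therefore give $\langle\mathcal L_j\rangle\to0$ as $W\to\infty$. For large enough $W$,
$$
\Big\langle\sup_t\|e^{\hat r/2}e^{-iHt}|I\rangle\|^2\Big\rangle\le\left(1+e^p\langle\mathcal L_1\rangle\right)^{N/p}\le e^{N/8}.
$$
Except with probability $e^{-N/8}$, the weight on the equator is then at most $e^{1-N/4}$ at all times. Since $\eta\|P_0G|I\rangle\|\le\sup_t\|P_0e^{-iHt}|I\rangle\|$, we obtain $\Lambda\ge N/4-1$ at every energy.

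Exponential localisation thus occurs with $\chi$ positive but arbitrarily small. No disorder-independent positive threshold can replace zero in the criterion.

## VI. Discussion

Exponential localisation on Fock space requires correlations of extensive range. For the exponentially correlated and $p$-spin families, this replaces the mean-field condition of a diverging correlation length by the condition that it be proportional to $N$. The second-order theory cannot detect the difference, because it samples the covariance only at distances one and two.

Three limitations should be stated.

- A transmission of $e^{-o(N)}$ excludes exponential localisation. It does not imply ergodic eigenstates, random-matrix level statistics or loss of spin memory.
- For correlation lengths between $N^{1/4}$ and $o(N)$, Eq. (18) leaves room for a localised window of sub-extensive width.
- A covariance may fall quickly to a non-zero plateau, as when a QREM is added to random fields. Such a model violates the condition of Ref. [1] but has $\liminf\chi>0$, and our results do not decide it.

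The criterion is necessary, and we do not claim that it is sufficient. Ref. [5] indicates that the spatial structure of the interactions also matters once the correlation range is extensive.

## Appendix A: Bound on the disorder term

We prove Eq. (12).

**A single interaction term.** Let $|S|=p$ and $D_S=\sum_{\ell\in S}D_\ell$. We claim that, for real $\mu$,
$$
\mu\sigma^z_S-\tfrac12D_S\le|\mu||u|^p+\frac{25\mu^2}{2p}. \tag{A1}
$$
Write $[O]$ for the expectation of $O$ in an arbitrary unit vector. Put $d_\ell=[D_\ell]$ and $\Pi_\ell=(1-n_\ell)/2$, so that $[\Pi_\ell]=(1-u^2)d_\ell/2$. We have
$$
\zeta_\ell=-u+2u\Pi_\ell+\sqrt{1-u^2}\,n_\ell^\perp ,
$$
where $n_\ell^\perp=\sqrt{1-u^2}\,\zeta_\ell+uy_\ell$ is unitary and anticommutes with $n_\ell$.

If $O$ is a product of other $\zeta$'s, then $|[\Pi_\ell O]|\le[\Pi_\ell]$ and $|[n_\ell^\perp O]|\le2[\Pi_\ell]^{1/2}$. Hence
$$
|[\zeta_\ell O]|\le|u|\,|[O]|+(1-u^2)\left(d_\ell+\sqrt{2d_\ell}\right).
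$$
Iterate over the spins in $S$, and average over their $p$ cyclic orderings. With $\bar d=[D_S]/p$, this gives
$$
|[\sigma^z_S]|\le|u|^p+2\left(\bar d+\sqrt{2\bar d}\right).
$$
Since also $|[\sigma^z_S]|\le1$, we obtain $|[\sigma^z_S]|\le|u|^p+5\sqrt{\bar d}$. Equation (A1) follows from $5|\mu|\sqrt{\bar d}\le25\mu^2/(2p)+p\bar d/2$.

**The sum over terms.** A diagonal unitary maps each $y_\ell$ to $\sigma^x_\ell$, leaving $V$ unchanged. The off-diagonal elements of $-D$ are then non-negative. The Feynman–Kac formula gives
$$
\left\langle\mathrm{Tr}\,e^{\beta(\pm\lambda V-D)}\right\rangle=Z^N\,\mathbb E\exp\Big(\frac{\lambda^2}2\sum_Sv_SX_S^2\Big),\qquad X_S=\int_0^\beta\sigma^z_S(\tau)\,d\tau .
$$
Here $\mathbb E$ averages over independent closed paths of the $N$ spins, and $Z=\mathrm{Tr}\,e^{-\beta D_\ell}$ is a single-spin trace with $1\le Z\le1+e^{-2\beta}$.

We use Finner's inequality [12]. Suppose that each $F_S\ge0$ depends only on the independent variables indexed by $S$, and that $\alpha_S\ge0$ satisfy $\sum_{S\ni\ell}\alpha_S\le1$ for all $\ell$. Then
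$$
\mathbb E\prod_SF_S^{\alpha_S}\le\prod_S(\mathbb EF_S)^{\alpha_S}.
$$
By Eq. (2), we may take
$$
\alpha_S=\frac{v_S}{W^2|S|},\qquad F_S=\exp\left(\tfrac12\lambda^2W^2|S|X_S^2\right).
$$
These weights obey $\sum_S\alpha_S|S|\le N$ and $\sum_S\alpha_S\le N\chi$.

Let $g$ be a standard Gaussian and $\mu=g\lambda W\sqrt p$. Undoing the path representation on the spins in $S$, and applying Eq. (A1) with $\beta\lambda^2W^2=1/100$, gives
$$
\begin{aligned}
\mathbb EF_S&=Z^{-p}\,\mathbb E_g\,\mathrm{Tr}_S\,e^{\beta(\mu\sigma^z_S-D_S)}\\
&\le(1+e^{-\beta})^p\,\mathbb E_g\exp\left(\beta\lambda W\sqrt p\,|u|^p|g|+g^2/8\right)\\
&\le\sqrt2\,(1+e^{-\beta})^p\exp\left(\beta p\,u^{2p}/50\right).
\end{aligned}
$$
The last step uses $a|g|\le2a^2+g^2/8$ and $\mathbb E_ge^{g^2/4}=\sqrt2$.

Since $e^{\beta M}\le\sum_\pm\mathrm{Tr}\,e^{\beta(\pm\lambda V-D)}$, it follows that
$$
\ln\langle e^{\beta M(u)}\rangle\le\ln2+2Ne^{-\beta}+\sum_S\alpha_S\left(1+\beta|S|u^{2|S|}\right).
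$$
Apply Hölder's inequality with the probability measure $du/2$, and note that $\int_{-1}^1p\,u^{2p}\,du\le1$. This yields
$$
\ln\langle e^{\beta\Xi/2}\rangle\le\ln2+2Ne^{-\beta}+N\chi(1+\beta).
$$
By Markov's inequality, $\beta\Xi/2\le3Ne^{-\beta}+N\chi(1+\beta)$ except with probability $2\exp(-Ne^{-\beta})$. For $\beta\ge1$ this implies Eq. (12). ∎
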